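\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dD}{d_{\mathrm{Dehn}}}

\begin{document}

\title{Finite covers and universality of the Gordian distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which metric spaces occur in the set of knots with the Gordian distance.
Every finite connected bipartite graph embeds isometrically, every finite metric space embeds with additive error less than $2$, and every proper metric space embeds quasi-isometrically.
The proofs rest on a lower bound of the Gordian distance coming from finite $p$-group covers of double branched covers.
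\end{abstract}

\maketitle

%%%%%%% Section 1 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about the problem of which metric spaces can be realized by knots under the Gordian distance.
We solve it for finite spaces up to an additive error less than $2$, and for proper spaces up to quasi-isometry.
In both cases every space occurs.
Our main tool is a version for finite covers of an argument of Friedl, Kitayama and Suzuki~\cite{FKS22}.

\subsection*{The geometry of the Gordian graph}

The \textit{Gordian graph} $\G$ has a vertex for each isotopy class of knots in $S^3$, and an edge for each pair of classes related by one crossing change.
Its path metric $d$ is the \textit{Gordian distance}.

Gambaudo and Ghys~\cite{GG05} proposed to study the large scale geometry of $\G$.
As a first step they showed, using signatures, that $\Z^n$ embeds quasi-isometrically in $\G$ for every $n$.
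March\'e~\cite{Ma05} embedded the regular tree of countably infinite valence isometrically.
On a small scale, Hirasawa and Uchida~\cite{HU02} found arbitrarily large complete graphs in $\G$, and Baader~\cite{Ba06} showed that two knots at distance $2$ have infinitely many common neighbors.
Jabuka, Liu and Moore~\cite{JLM22} proved that many related graphs of knots fail to be Gromov hyperbolic.

These results concern particular spaces.
To our knowledge it has remained open whether there is any restriction on the large scale geometry of the locally finite subspaces of $\G$.
For instance, one may ask whether $\G$ contains expanders, or a copy of every finitely generated group.
There are two difficulties.
One has to produce many cycles of crossing changes which close up exactly, and one has to rule out all shortcuts.
For recent work on obstructions to crossing changes see for example \cite{BP26, FKS22, IPT26}.

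\subsection*{The main theorems}

Our first theorem concerns finite spaces.

\begin{thm} \label{thm_finite}
Let $\Gamma$ be a finite connected bipartite graph with path metric $\delta$.
Then there are knots $K_v$, one for each vertex $v$, such that $d(K_v, K_w) = \delta(v, w)$ for all $v$ and $w$.
\end{thm}

\begin{cor} \label{cor_finite}
For every finite metric space $(\Omega, \delta)$ there are knots $K_v$, $v \in \Omega$, such that
\[ d(K_v, K_w) = 2 \left\lceil \delta(v, w) / 2 \right\rceil \]
for all $v$, $w \in \Omega$.
These knots can be chosen to be smoothly concordant to each other and to have isometric Blanchfield pairings.
\end{cor}

Thus the error is always less than $2$.
It is at most $1$ if the distances are integers, and it vanishes if they are even.
Our second theorem concerns infinite spaces.

\begin{thm} \label{thm_infinite}
Let $(\Omega, \delta)$ be a metric space with integer distances in which every ball is finite.
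Then there are knots $K_v$, $v \in \Omega$, such that
\[ \tfrac{1}{8} \, \delta(v, w) \leq d(K_v, K_w) \leq 16 \, \delta(v, w) \]
for all $v$, $w \in \Omega$.
\end{thm}

Slightly stronger forms of both theorems appear in Section~\ref{sec_main}.

We now explain the relation to \cite{FKS22}.
There the Gordian distance of knots with coprime Alexander polynomials is bounded below by the size of a matrix presenting their Blanchfield pairings.
The proof has three steps.
The first homology of the cobordism built from the crossing changes is a quotient of that of either end.
Coprimality forces this common quotient to vanish.
Duality then shows that the handles must account for the homology of both ends at once.

We carry out these steps in the finite $p$-group covers of the double branched covers.
Our knots are satellites with many companions, and the coprimality condition is placed on the companions.
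It forces certain commutators to die in the common quotient, and duality shows that each of them costs almost a whole crossing change.

Several other ingredients have precedents.
Companions with very large invariants are familiar from applications of Gilmer's genus bound~\cite{Gi82}.
Infections along commutators were detected in towers of $p$-covers by Cha~\cite{Ch10}.
Our count of relations is modeled on the use of the Magnus embedding in Romanovskii's Freiheitssatz~\cite{Ro77}.
Modifications of a knot which are undone by any one of several crossing changes are in the spirit of \cite{Ba06, HU02}.
The passage from finite to locally finite spaces by dyadic annuli follows Baudier and Lancien~\cite{BL08}.

\subsection*{Applications}

A metric space is \textit{proper} if its closed balls are compact.

\begin{cor} \label{cor_proper}
Every proper metric space embeds quasi-isometrically in $\G$.
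In particular, so does every finitely generated group and every complete connected Riemannian manifold.
\end{cor}

\begin{cor} \label{cor_banach}
The Gordian graph embeds coarsely neither in a uniformly convex Banach space nor in $\ell^1$.
\end{cor}

Both corollaries also hold for the Dehn surgery graph of closed $3$-manifolds studied by Hoffman and Walsh~\cite{HW15}.

Two cases of the embedding problem are not settled here.
We do not know whether the error $1$ can be removed for all non-bipartite finite graphs.
We also do not know whether Theorem~\ref{thm_infinite} extends to all countable spaces with infinite balls.

\subsection*{Organization}

Section~\ref{sec_prelim} collects facts on crossing changes, infections and sums of twist knots.
The lower bound is stated and proved in Section~\ref{sec_bound}.
In Section~\ref{sec_main} we construct the knots and prove the main theorems.
The corollaries and an example are in Section~\ref{sec_app}.

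\subsection*{Convention and notation}

Knots are smooth and oriented.
We write $X_J$ for the exterior of a knot $J$ and $\Sigma_m(J)$ for its $m$-fold cyclic branched cover, and we set $\Sigma(J) = \Sigma_2(J)$.
The Alexander polynomial $\Delta_J(t)$ is normalized to be symmetric with $\Delta_J(1) = 1$.
Commutators are $[g, h] = g h g^{-1} h^{-1}$ and $[g_1, \dots, g_k] = [[g_1, \dots, g_{k-1}], g_k]$.

For closed connected orientable $3$-manifolds $Y$ and $Y'$ we denote by $\dD(Y, Y')$ the least number of components of a link in $Y$ on which some Dehn surgery yields $Y'$.
This is the path metric of the Dehn surgery graph.

%%%%%%% Section 2 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Infections and finite covers} \label{sec_prelim}

We first describe the operations from which our knots are built and their effect on covering spaces.
For general background see \cite{Li97}.

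\subsection{Crossing balls}

A \textit{crossing ball} for a knot $K$ is a $3$-ball $N$ containing just the two strands of a crossing of $K$, in some diagram.
We write $K^N$ for the result of changing that crossing.
A regular neighborhood of any embedded arc meeting $K$ exactly in its endpoints can be made into a crossing ball.
If $d(K, K') = n$, then $K'$ is obtained from $K$ by changes in $n$ disjoint crossing balls.

Let $\gamma_N \subset \partial N$ be the boundary of a disk in $N$ which separates the two strands of the \emph{new} knot $K^N$.
We will use the Montesinos trick~\cite{Mo75} in the following form.
The preimage of $N$ in $\Sigma(K)$ is a solid torus, and $\Sigma(K^N)$ is obtained by a Dehn surgery on its core.
The new meridian is a lift of $\gamma_N$, and it has intersection number $\pm 2$ with the old meridian.
In particular,
\begin{equation} \label{eq_montesinos}
\dD(\Sigma(K), \Sigma(K')) \leq d(K, K').
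\end{equation}

A Dehn filling lowers the dimension of the first homology over a field by $0$ or $1$.
Hence for every prime $q$ we have the following inequality, which goes back to Wendt~\cite{We37}:
\begin{equation} \label{eq_wendt}
\left| \dim H_1(Y; \F_q) - \dim H_1(Y'; \F_q) \right| \leq \dD(Y, Y').
\end{equation}

\subsection{Infections}

Let $\{ \eta_a \}_{a \in A}$ be a framed link in a closed oriented $3$-manifold $Y_0$, and let $J_a$, $a \in A$, be knots.
We replace a tubular neighborhood of each $\eta_a$ by $X_{J_a}$, gluing the longitude of $J_a$ to the meridian of $\eta_a$ and the meridian of $J_a$ to the framing curve.
The result $Y$ is the \textit{infection} of $Y_0$ along the $\eta_a$ with \textit{companions} $J_a$.
By van Kampen's theorem, killing the commutator subgroups of the groups $\pi_1 X_{J_a}$ gives an epimorphism $\pi_1 Y \to \pi_1 Y_0$.
It sends the meridian of $J_a$ to $\eta_a$.

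For an epimorphism $\rho \colon \pi_1 Y \to P$ onto a finite group we denote by $Y_\rho$ the associated cover.
For a prime $q$ we set
\[ b_q(Y, \rho) = \frac{1}{|P|} \dim H_1(Y_\rho; \F_q). \]

\begin{lem} \label{lem_infection}
Let $Y$ be as above, and $\rho \colon \pi_1 Y \to P$ an epimorphism onto a finite $p$-group.
Then the following hold:
\begin{enumerate}
\item $\rho$ factors through an epimorphism $\rho_0 \colon \pi_1 Y_0 \to P$.
\item If $o_a$ is the order of $\rho_0(\eta_a)$, then
\[ b_q(Y, \rho) = b_q(Y_0, \rho_0) + \sum_{a \in A} \frac{1}{o_a} \dim H_1(\Sigma_{o_a}(J_a); \F_q). \]
\item If $\pi_1 Y_0$ is generated by $r$ elements, then $b_q(Y_0, \rho_0) \leq r$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $\pi_1 X_{J_a}$ is a finite $p$-group with cyclic abelianization, so it is cyclic.
This gives (1).

The preimage of $X_{J_a}$ in $Y_\rho$ thus consists of $|P| / o_a$ copies of its $o_a$-fold cyclic cover.
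The first homology of such a cover is $\Z \oplus H_1(\Sigma_{o_a}(J_a); \Z)$.
Here the first summand is generated by the preimage of the meridian, and each lift of the longitude is nullhomologous.
We compare the Mayer-Vietoris sequences of $Y_\rho$ and $(Y_0)_{\rho_0}$ along the preimages of the gluing tori.
In degrees $0$ and $1$ they differ only by the second summands, on which the maps from the tori have zero component.
This gives (2).

Finally, a subgroup of index $|P|$ in a group with $r$ generators has at most $r |P|$ generators, which gives (3).
\end{proof}

Now let $B$ be a knot, and let $\{ \eta_a \}_{a \in A}$ be a $0$-framed unlink in $S^3$, disjoint from $B$, whose components have linking number $0$ with $B$.
The infection of $S^3$ is again $S^3$, so $B$ becomes a new knot, which we denote by $B(A)$.
We call it an \textit{infection of $B$}.
The manifold $\Sigma(B(A))$ is the infection of $\Sigma(B)$ along the two lifts of each $\eta_a$, both with companion $J_a$.

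If $\eta_a$ bounds a disk disjoint from $B$ and from the other components, then infection along $\eta_a$ only replaces a ball by a ball.
In this case $B(A) = B(A \setminus \{ a \})$.

The next lemma supplies our companions.

\begin{lem} \label{lem_companion}
The following hold:
\begin{enumerate}
\item If $\Delta_J(t) \equiv 1$ modulo a prime $q$, then $H_1(\Sigma_m(J); \F_q) = 0$ for all $m$.
\item Let $p$ be an odd prime, $q \neq p$ a prime, $Q$ a finite set of primes with $q \notin Q$, and $h$ a positive integer.
Then there is a ribbon knot $J$ such that $\dim H_1(\Sigma_p(J); \F_q) > h$ and $\Delta_J(t) \equiv 1$ modulo every prime in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The Alexander module of $J$ has a square presentation matrix with determinant $\Delta_J(t)$, and $H_1(\Sigma_m(J); \F_q)$ is its quotient by the ideal $(q, t^m - 1)$.
So this group vanishes if and only if $\Delta_J(t)$ and $t^m - 1$ are coprime in $\F_q[t^{\pm 1}]$.
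This gives (1).

For (2), choose an integer $c$ which is divisible by all primes in $Q$ and satisfies $c p \equiv 1 \pmod q$.
The Laurent polynomial
\[ f(t) = 1 - c p + c \, t^{-(p-1)/2} (1 + t + \dots + t^{p-1}) \]
is symmetric and $f(1) = 1$.
By Seifert's theorem~\cite{Se35} it is the Alexander polynomial of a knot $J_0$.
It is congruent to $1$ modulo the primes in $Q$, and modulo $q$ it has a common factor with $t^p - 1$.
We take for $J$ the connected sum of $h$ copies of $J_0$ and $h$ copies of its reversed mirror image.
\end{proof}

\subsection{Bases}

For odd $D \geq 3$ we fix a twist knot $T_D$ of determinant $D$.
It has unknotting number $1$, and $\Sigma(T_D)$ is a lens space.
The quotient of its group by the square of a meridian is dihedral of order $2D$.

A \textit{base} is a knot $B$ obtained from the unknot by tying twist knots $T_{D_1}, \dots, T_{D_r}$ in disjoint balls $V_1, \dots, V_r$.
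We write $r(B) = r$.
Choose a base point and a based meridian $x$ outside the balls.
The group of $B$ is the free product of the groups of the $T_{D_j}$ amalgamated over $\langle x \rangle$.
Therefore
\[ \pi_1 X_B / \langle\!\langle x^2 \rangle\!\rangle = F \rtimes \langle x \rangle, \qquad F = \pi_1 \Sigma(B) = C_1 * \dots * C_r, \]
where $C_j$ is cyclic of order $D_j$ and $x$ acts on each $C_j$ by inversion.

A \textit{based crossing ball} is a crossing ball $N$ together with an orientation of $\gamma_N$ and a path from the base point to $\gamma_N$.
Since $\gamma_N$ lifts to $\Sigma(B)$, it determines an element $c_N \in F$.

\begin{lem} \label{lem_leaf}
Let $B$ be a base.
\begin{enumerate}
\item For each $j$ there is a based crossing ball $N \subset V_j$ which unties $T_{D_j}$, whose path avoids the other balls $V_i$, and for which $c_N$ generates $C_j$.
\item For $g_1, \dots, g_m \in F$ there are disjoint based crossing balls $N_1, \dots, N_m$ with $c_{N_i} = (x g_i x g_i^{-1})^2$.
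\end{enumerate}
\end{lem}

\begin{proof}
For (1), take an unknotting crossing of $T_{D_j}$ and any path avoiding the other balls.
Then $c_N \in C_j = \pi_1 \Sigma(T_{D_j})$.
The group $C_j / \langle c_N \rangle$ is obtained from the group of the exterior of the surgery curve by killing both the old and the new meridian.
So it is also a quotient of $\pi_1 S^3$, and it is trivial.

For (2), represent $g_i$ by a loop in $X_B$.
Perturbing these loops and joining their ends to $B$ near $x$, we obtain disjoint embedded arcs with endpoints on $B$.
Let $N_i$ be thin neighborhoods of these arcs.
The image of $\pi_1(N_i \setminus B)$ in $F \rtimes \langle x \rangle$ is generated by the meridians $x$ and $g_i x g_i^{-1}$.
Their product represents the core of the solid torus over $N_i$.
By the Montesinos trick a lift of $\gamma_{N_i}$ runs twice along this core.
\end{proof}

For an odd prime $p$ let $C_{j, p}$ be the largest quotient of $C_j$ which is a $p$-group, and set
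\[ F_{(p)} = C_{1, p} * \dots * C_{r, p}. \]
Every homomorphism from $F$ to a finite $p$-group factors through $F_{(p)}$.

Let $\eta$ be a closed curve having linking number $0$ with $B$.
We call $\eta$ a \textit{$p$-commutator of weight $k$}, where $k \geq 2$, if one of its lifts to $\Sigma(B)$ maps to the conjugacy class of an element $[z_1, \dots, z_k] \in F_{(p)}$ satisfying the following:
\begin{enumerate}
\item Each $z_i$ generates a nontrivial factor $C_{j_i, p}$.
\item The index $j_1$ is different from $j_2, \dots, j_k$.
\end{enumerate}
Repetitions among $j_2, \dots, j_k$ are allowed.
We regard such an expression as part of the data, and call $\{ j_1, \dots, j_k \}$ the \textit{support} of $\eta$.

%%%%%%% Section 3 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surgeries between double branched covers} \label{sec_bound}

Here we bound from below the distance between infections of two bases.

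\subsection{Unmatched families}

Let $K = B(A)$ and $K' = B'(A')$ be infections of bases, $p$ an odd prime, and $n \geq 0$ an integer.
We call a subset $U \subset A$ \textit{$(p, n)$-unmatched in $K'$} if it satisfies the following:
\begin{enumerate}
\item For $a \in U$ the curve $\eta_a$ is a $p$-commutator of some weight $k_a$, and the supports of these curves are pairwise disjoint.
\item For each $a \in U$ there is a prime $q$ such that
\[ \dim H_1(\Sigma_p(J_a); \F_q) > p \, (n + r(B')), \]
while every companion of $K'$ has Alexander polynomial congruent to $1$ modulo $q$.
\end{enumerate}
For such a subset, possibly empty, we set
\[ \beta(U) = \sum_{a \in U} \left( 1 - \frac{k_a}{p} \right). \]

Both main theorems rely on the next proposition.

\begin{prop} \label{prop_bound}
Suppose that $U \subset A$ is $(p, n)$-unmatched in $K'$ and that $U' \subset A'$ is $(p, n)$-unmatched in $K$.
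\begin{enumerate}
\item If $\dD(\Sigma(K), \Sigma(K')) \leq n$, then $\beta(U) \leq n$.
\item If $d(K, K') \leq n$, then $\beta(U) + \beta(U') \leq n$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop_bound}}

We set $Y = \Sigma(K)$ and $Y' = \Sigma(K')$.
Throughout this subsection $Y'$ is obtained from $Y$ by Dehn surgery on a link with at most $n$ components and with exterior $M$.
In case (2) we take the surgery given by the Montesinos trick.
By the \textit{cores} in $Y$ or $Y'$ we mean the cores of the solid tori attached to $M$.

Let $G$ be the quotient of $\pi_1 M$ by the normal closure of the groups of all boundary tori.
It is the quotient of $\pi_1 Y$ by the cores in $Y$, and also the quotient of $\pi_1 Y'$ by the cores in $Y'$.
An epimorphism $\rho \colon G \to P$ onto a finite group therefore defines connected covers $M_\rho$, $Y_\rho$ and $Y'_\rho$.
Every boundary torus of $M$ lifts to $|P|$ homeomorphic copies of itself.
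Hence $Y'_\rho$ is obtained from $Y_\rho$ by surgery on at most $n |P|$ curves, and \eqref{eq_wendt} gives
\begin{equation} \label{eq_cover}
| b_q(Y, \rho) - b_q(Y', \rho) | \leq n.
\end{equation}

We call an element of $\pi_1 Y$ \textit{dead} if its image is trivial in every quotient of $G$ which is a finite $p$-group.
By Lemma~\ref{lem_infection} (1) the maps from $\pi_1 Y$ to such quotients factor through the epimorphism $\pi_1 Y \to F \to F_{(p)}$, where $F = \pi_1 \Sigma(B)$.
So we may also speak of dead elements of $F_{(p)}$.
The same terminology applies to $Y'$.

\begin{lem} \label{lem_dead}
For $a \in U$ each lift of $\eta_a$ represents a dead element of $F_{(p)}$.
\end{lem}

\begin{proof}
Suppose not, and let $\rho \colon G \to P$ be a finite $p$-group quotient of least order in which the lift is nontrivial.
Then its image lies in every nontrivial normal subgroup of $P$.
In particular, it lies in a central subgroup of order $p$, so it has order exactly $p$.

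Let $q$ be the prime associated with $a$.
By Lemma~\ref{lem_infection} (2),
\[ b_q(Y, \rho) \geq \frac{1}{p} \dim H_1(\Sigma_p(J_a); \F_q) > n + r(B'). \]
By Lemma~\ref{lem_companion} (1) the companions of $K'$ contribute nothing to $b_q(Y', \rho)$.
Thus $b_q(Y', \rho) \leq r(B')$ by Lemma~\ref{lem_infection} (2) and (3).
This contradicts \eqref{eq_cover}.
\end{proof}

Consider the finitely many letters $z_i$ in the $p$-commutators indexed by $U$ and $U'$.
For each letter which is not dead, choose a finite $p$-group quotient of $G$ in which it survives.
Let $P$ be the image of $G$ in the product of these quotients.
From now on we fix the resulting epimorphism $\rho \colon G \to P$.
By construction,
\begin{equation} \label{eq_choice}
\text{each of these letters with trivial image in $P$ is dead.}
\end{equation}

Let $Z \subset H_1(Y_\rho; \F_p)$ and $Z' \subset H_1(Y'_\rho; \F_p)$ be the subspaces spanned by the lifts of the cores.
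They are $\F_p[P]$-submodules.

\begin{lem} \label{lem_duality}
We have $\dim Z \leq n |P|$.
In case (2) we have $\dim Z + \dim Z' \leq n |P|$.
\end{lem}

\begin{proof}
Let $m \leq n |P|$ be the number of boundary tori of $M_\rho$.
The first assertion holds since $Z$ is spanned by $m$ elements.

We set $H = H_1(\partial M_\rho; \F_p)$.
Let $\mathcal{L} \subset H$ be the kernel of the map to $H_1(M_\rho; \F_p)$.
Poincar\'e duality gives $\dim \mathcal{L} = m$.
Let $\mathcal{M}$ and $\mathcal{M}'$ be the $m$-dimensional subspaces of $H$ spanned by the meridians of the solid tori in $Y_\rho$ and $Y'_\rho$ respectively.
The space $H_1(Y_\rho; \F_p)$ is the quotient of $H_1(M_\rho; \F_p)$ by the image of $\mathcal{M}$, and $Z$ is the image of $H$ in it.
Hence
\[ \dim Z = \dim H / (\mathcal{L} + \mathcal{M}) = \dim (\mathcal{L} \cap \mathcal{M}), \]
and likewise $\dim Z' = \dim (\mathcal{L} \cap \mathcal{M}')$.

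In case (2) the two meridians on each torus have intersection number $\pm 2$, which is nonzero in $\F_p$.
So $\mathcal{M} \cap \mathcal{M}' = 0$, and $\dim Z + \dim Z' \leq \dim \mathcal{L} = m$.
\end{proof}

\begin{lem} \label{lem_span}
Every dead element of $\pi_1 Y$ lies in $\pi_1 Y_\rho$, and its class in $H_1(Y_\rho; \F_p)$ lies in $Z$.
\end{lem}

\begin{proof}
The first assertion is immediate.
Let $R$ be the kernel of $\rho \colon G \to P$.
It is the quotient of $\pi_1 Y_\rho$ by the lifts of the cores, so
\[ R / [R, R] R^p = H_1(Y_\rho; \F_p) / Z. \]
In particular, $G / [R, R] R^p$ is a finite $p$-group.
A dead element is trivial in this group, which proves the lemma.
\end{proof}

\begin{lem} \label{lem_fox}
We have $\dim Z \geq \beta(U) |P|$ and $\dim Z' \geq \beta(U') |P|$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $Z$.
We write $\rho$ also for the induced map $F_{(p)} \to P$.

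We begin by setting up Fox derivatives for $F_{(p)}$.
For each nontrivial factor $C_{j, p}$ let $\mathfrak{a}_j \subset \Z[C_{j, p}]$ be the augmentation ideal, and consider the left $\F_p[P]$-module
\[ L_j = \F_p[P] \otimes_{\Z[C_{j, p}]} \mathfrak{a}_j. \]
A crossed homomorphism on a free product can be prescribed freely on the factors.
So there is a map $\theta \colon F_{(p)} \to \bigoplus_j L_j$ such that
\[ \theta(g h) = \theta(g) + \rho(g) \theta(h), \qquad \theta(z) = 1 \otimes (z - 1) \in L_j \quad \text{for $z \in C_{j, p}$}. \]

If $z$ generates $C_{j, p}$, then the map $\F_p[P] \to L_j$, $\lambda \mapsto \lambda \theta(z)$, has kernel $\F_p[P] \nu_j$, where $\nu_j = \sum_{c \in C_{j, p}} \rho(c)$.
If $\rho$ is injective on $C_{j, p}$, this kernel has dimension $|P| / |C_{j, p}|$.
Otherwise $\nu_j = 0$.
In both cases
\begin{equation} \label{eq_norm}
\dim \F_p[P] \nu_j \leq |P| / p.
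\end{equation}

On the kernel of $\rho$ the map $\theta$ is a homomorphism, and it satisfies $\theta(g h g^{-1}) = \rho(g) \theta(h)$ for $h$ in this kernel.
It thus induces an $\F_p[P]$-linear map $\theta_* \colon H_1(Y_\rho; \F_p) \to \bigoplus_j L_j$.
By Lemma~\ref{lem_span},
\begin{equation} \label{eq_contains}
\F_p[P] \theta(g) \subset \theta_*(Z) \quad \text{for every dead $g \in F_{(p)}$}.
\end{equation}

Now let $a \in U$, and let $[z_1, \dots, z_k]$ be the corresponding commutator, where $k = k_a$.
We claim that there is a dead element $g_a$ in the subgroup generated by $z_1, \dots, z_k$ such that
\begin{equation} \label{eq_claim}
\dim \F_p[P] \theta(g_a) \geq (1 - k / p) |P|.
\end{equation}
If $\rho(z_i) = 1$ for some $i$, then $g_a = z_i$ has this property by \eqref{eq_choice} and \eqref{eq_norm}.

Suppose that $\rho(z_i) \neq 1$ for all $i$.
We set $u_1 = z_1$ and $u_i = [u_{i-1}, z_i]$, and take $g_a = u_k$, which is dead by Lemma~\ref{lem_dead}.
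Let $\theta_1$ be the component of $\theta$ in $L_{j_1}$.
For $i \geq 2$ we have $\theta_1(z_i) = 0$, since $j_i \neq j_1$.
Therefore
\[ \theta_1(u_i) = (1 - h_i) \theta_1(u_{i-1}), \quad \text{where $h_i = \rho(u_{i-1} z_i u_{i-1}^{-1}) \neq 1$}, \]
and hence
\[ \theta_1(g_a) = (1 - h_k) \cdots (1 - h_2) \theta(z_1). \]
The kernel of right multiplication by $1 - h_i$ on $\F_p[P]$ has dimension $|P| / |\langle h_i \rangle| \leq |P| / p$.
Together with \eqref{eq_norm} this shows that $\lambda \mapsto \lambda \theta_1(g_a)$ is a composition of $k$ linear maps, each with kernel of dimension at most $|P| / p$.
This proves \eqref{eq_claim}.

The submodule $\F_p[P] \theta(g_a)$ lies in the sum of the $L_j$ with $j$ in the support of $\eta_a$.
As the supports are disjoint, the sum of these submodules over $a \in U$ is direct.
By \eqref{eq_contains} and \eqref{eq_claim} we obtain $\dim Z \geq \dim \theta_*(Z) \geq \beta(U) |P|$.
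\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_bound}]
Combine Lemmas~\ref{lem_duality} and \ref{lem_fox}, and divide by $|P|$.
\end{proof}

%%%%%%% Section 4 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main theorems} \label{sec_main}

\subsection{Curves undone by several crossing changes}

The following proposition provides the upper bounds.

\begin{prop} \label{prop_construction}
Let $B$ be a base, and $N_e$, $e \in E$, finitely many disjoint based crossing balls.
We write $c_e = c_{N_e}$ and $B^e = B^{N_e}$.
Let $A$ be a finite set.
For each $a \in A$ let an element $m_a \in F$ and a nonempty subset $E_a = \{ e_1, \dots, e_l \} \subset E$ be given.
Then there is an unlink $\{ \eta_a \}_{a \in A}$, disjoint from $B$ and the balls $N_e$, satisfying the following:
\begin{enumerate}
\item $\eta_a$ has linking number $0$ with $B$, and one of its lifts represents $[m_a, c_{e_1}, \dots, c_{e_l}] \in F$.
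\item For every $e \in E_a$ the curve $\eta_a$ bounds a disk disjoint from $B^e$ and from the other components.
\end{enumerate}
Moreover, $\eta_a$ can be constructed in a small neighborhood of the union of a loop representing $m_a$, the balls $N_e$ with $e \in E_a$, and their paths.
\end{prop}

\begin{proof}
Each crossing ball is a neighborhood of an arc, so we may assume that the loops and paths avoid the balls, except for the endpoints of the paths.

For each pair $(a, e)$ with $e \in E_a$ choose an annulus in $\partial N_e \setminus B$ parallel to $\gamma_{N_e}$, all of these annuli being disjoint.
Thicken them slightly to the outside of $N_e$, obtaining solid tori.
For each $a$ take one more thin solid torus along the loop for $m_a$.
Join these $l + 1$ solid tori to a small ball near the base point by thin tubes following the given paths.
By general position we obtain pairwise disjoint handlebodies $H_a$, which are disjoint from $B$ and meet the crossing balls only in the chosen annuli.

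We can identify $H_a$ with $\Pi \times [0, 1]$, where $\Pi$ is a disk with $l + 1$ holes, in such a way that the annulus on $\partial N_{e_i}$ is the product of $[0, 1]$ and the boundary of the $i$-th hole.
The group $\pi_1 \Pi$ is free on loops $y_0, \dots, y_l$ around the holes, which represent $m_a, c_{e_1}, \dots, c_{e_l}$.

Let $\Pi'$ be the complement in $\Pi$ of an open collar of the outer boundary.
Let $u \colon [0, 1] \to \Pi'$ be a smooth loop representing $[y_0, \dots, y_l]$, based at a point $*$ on the outer boundary of $\Pi'$.
We define $\eta_a$ to be the union of the graph $\{ (u(s), s) \mid s \in [0, 1] \}$ and a closing arc, obtained by pushing the interior of $\{ * \} \times [0, 1]$ into the collar.
We smooth this curve and push it into the interior of $H_a$.
It is a commutator, and (1) holds.

Let $e = e_i$.
The annulus of $H_a$ on $\partial N_e$ is the side of a cylinder $D^2 \times [0, 1]$ in $N_e \setminus B^e$.
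Adding this cylinder to $H_a$ fills in the $i$-th hole of $\Pi$.
This kills $y_i$, so $u$ becomes nullhomotopic relative to its endpoints.
The graphs of the loops in a nullhomotopy are all embedded.
They give an isotopy from $\eta_a$ to the union of $\{ * \} \times [0, 1]$ and the closing arc, which bounds a disk.
Hence $\eta_a$ bounds a disk in the union of $H_a$ and the cylinder.
This union misses $B^e$ and the other curves, which gives (2).

In particular, each component bounds a disk in $S^3$ disjoint from the others, so the link is an unlink.
\end{proof}

For any choice of companions, (2) has the following consequence.
If $A_1, A_2 \subset A$ and if $e \in E_a$ for all $a$ in their symmetric difference, then
\begin{equation} \label{eq_erase}
B^e(A_1) = B^e(A_1 \cap A_2) = B^e(A_2).
\end{equation}
Note also that $B^e(A_1)$ differs from $B(A_1)$ by one crossing change, since $N_e$ is disjoint from the curves.

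\subsection{Finite bipartite graphs}

The next theorem contains Theorem~\ref{thm_finite}.

\begin{thm} \label{thm_finite2}
Let $\Gamma$ be a finite connected bipartite graph with vertex classes $\Gamma_0$ and $\Gamma_1$.
Then there are knots $K_v$ with $d(K_v, K_w) = \delta(v, w)$ for all vertices $v$ and $w$, such that the knots $K_v$ with $v \in \Gamma_1$ are smoothly concordant to each other and have isometric Blanchfield pairings.
\end{thm}

\begin{proof}
We may assume that the edge set $E$ is nonempty.

We first choose a family of cuts of $\Gamma$.
Let $A$ be the set of pairs $a = (v, i)$, where $v$ is a vertex and $0 \leq i < \max_w \delta(v, w)$.
Let $E_a$ be the nonempty set of edges between the spheres of radii $i$ and $i + 1$ about $v$.
One of these spheres lies in $\Gamma_0$ and the other in $\Gamma_1$.
We define $S_a$ to be the closed ball of radius $i$ about $v$ if the inner sphere lies in $\Gamma_1$, and the complement of this ball otherwise.
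Then $E_a$ is the set of edges with exactly one end in $S_a$, and
\begin{equation} \label{eq_cut}
\text{for every $e \in E_a$ the end of $e$ in $S_a$ belongs to $\Gamma_1$.}
\end{equation}
For a vertex $v$ we set $A_v = \{ a \in A \mid v \in S_a \}$.

We next construct the knots.
Choose a prime $p > 2 |E|$.
Let $B$ be the base with one copy of $T_p$, in a ball $V_j$, for each $j \in E \sqcup A$.
For $e \in E$ let $N_e \subset V_e$ be as in Lemma~\ref{lem_leaf} (1).
For $a \in A$ let $m_a$ be a generator of $C_a$, represented by a loop avoiding the balls other than $V_a$.
Proposition~\ref{prop_construction} gives curves $\eta_a$.
Each $\eta_a$ is a $p$-commutator of weight $1 + |E_a|$ with support $\{ a \} \cup E_a$, and it avoids $V_e$ for $e \notin E_a$.

Choose distinct primes $q_a \neq p$ for $a \in A$.
By Lemma~\ref{lem_companion} there are ribbon companions $J_a$ such that
\begin{equation} \label{eq_labels1}
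\begin{gathered}
\dim H_1(\Sigma_p(J_a); \F_{q_a}) > p \, (|E| + r(B)), \\
\Delta_{J_a}(t) \equiv 1 \pmod{q_b} \quad \text{for all $b \neq a$}.
\end{gathered}
\end{equation}
We define
\[ K_v =
\begin{cases}
B(A_v) & \text{if $v \in \Gamma_1$}, \\
B^e(A_v) & \text{if $v \in \Gamma_0$, where $e$ is any edge at $v$}.
\end{cases}
\]

We must check that the second line does not depend on $e$.
If $v \in \Gamma_0$ and $a \in A_v$, then by \eqref{eq_cut} no edge $e$ at $v$ lies in $E_a$.
So the ball $V_e$ is disjoint from all the curves $\eta_a$ with $a \in A_v$, and therefore
\[ B(A_v) = B^e(A_v) \sharp T_p. \]
The left hand side does not involve $e$.
By the uniqueness of prime decompositions, neither does the knot type $B^e(A_v)$.
We also see that $K_v$ is an infection of the base $B^e$, and that its curves are still $p$-commutators with the weights and supports given above.

Now we prove the upper bound.
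Let $e$ join $v \in \Gamma_0$ to $w \in \Gamma_1$.
The symmetric difference of $A_v$ and $A_w$ consists of those $a$ with $e \in E_a$.
By \eqref{eq_erase} one crossing change turns $K_w = B(A_w)$ into $B^e(A_w) = B^e(A_v) = K_v$.
Hence $d(K_v, K_w) \leq \delta(v, w)$ for all vertices $v$ and $w$.

For the lower bound let $v$ and $w$ be vertices with $l = \delta(v, w) \geq 1$, and consider the $l$ indices $(v, 0), \dots, (v, l - 1)$.
Each of them lies in exactly one of $A_v$ and $A_w$.
Let $U$ consist of those in $A_v$, and $U'$ of those in $A_w$.
The sets $E_{(v, i)}$ are pairwise disjoint, and hence so are the supports.
Since $l \leq |E|$, it follows from \eqref{eq_labels1} that $U$ is $(p, l - 1)$-unmatched in $K_w$ and that $U'$ is $(p, l - 1)$-unmatched in $K_v$.
Moreover,
\[ \beta(U) + \beta(U') = l - \frac{1}{p} \sum_{i=0}^{l-1} \left( 1 + |E_{(v, i)}| \right) \geq l - \frac{2 |E|}{p} > l - 1. \]
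By Proposition~\ref{prop_bound} (2) we conclude that $d(K_v, K_w) \geq l$.

Finally, for $v \in \Gamma_1$ the knot $K_v$ is obtained from $B$ by successive satellite operations with winding number $0$ and ribbon companions.
Such an operation preserves the smooth concordance class, since the companion is slice.
It preserves the Blanchfield pairing, since the winding number is $0$ \cite[Theorem 2]{LM85}.
\end{proof}

\subsection{Locally finite spaces}

The base used above has at least one summand for every edge, so it may be very far from the unknot compared with the diameter of $\Gamma$.
For infinite spaces we need a base whose number of summands is proportional to the diameter.
We achieve this by using many primes in each summand.
The next theorem contains Theorem~\ref{thm_infinite}.

\begin{thm} \label{thm_infinite2}
Let $(\Omega, \delta)$ be a metric space with integer distances in which every ball is finite.
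Then there are knots $K_v$, $v \in \Omega$, such that
\[ \tfrac{1}{8} \, \delta(v, w) \leq \dD(\Sigma(K_v), \Sigma(K_w)) \leq d(K_v, K_w) \leq 16 \, \delta(v, w). \]
\end{thm}

\begin{proof}
Fix $o \in \Omega$, and set $\| v \| = \delta(o, v) + 2$.
The finite sets
\[ \Omega_s = \{ w \in \Omega \mid 2^{s+1} \leq \| w \| < 2^{s+2} \}, \quad s = 0, 1, 2, \dots, \]
some of which may be empty, partition $\Omega$.

We first construct a cube of knots for each $s$.
We give $Q_s = \{ 0, \dots, 2^s \}^{\Omega_s}$ the maximum metric, and let $E_s$ be the set of unordered pairs of points of $Q_s$ at distance $1$.
We set $A_s = \Omega_s \times \{ 1, \dots, 2^s \}$.
For $a = (w, i) \in A_s$ let
\[ E_a = \bigl\{ \{ \xi, \xi' \} \in E_s \bigm| \{ \xi_w, \xi'_w \} = \{ i - 1, i \} \bigr\}. \]
This set is nonempty.
For given $e$ and $w$ there is at most one $i$ with $e \in E_{(w, i)}$.

Choose distinct primes $p_w > \max \{ 3, 2^s (1 + |E_s|) \}$ for $w \in \Omega_s$, and set $D_s = 3 \prod_{w \in \Omega_s} p_w$.
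Let $B_s$ be the base with $2^{s+1}$ copies of $T_{D_s}$.
We denote generators of the cyclic factors of $F = \pi_1 \Sigma(B_s)$ by $y_i$ and $y'_i$, where $1 \leq i \leq 2^s$.
For $e \in E_s$ we set
\[ g_e = \prod_{(w, i) \colon e \in E_{(w, i)}} y_i^{D_s / p_w} \in F, \]
with the factors in any order.
By Lemma~\ref{lem_leaf} (2) there are disjoint based crossing balls $N_e$ with $c_e = (x g_e x g_e^{-1})^2$.

Suppose that $e \in E_{(w, i)}$.
In $F_{(p_w)}$ all factors of $g_e$ other than $y_i^{D_s / p_w}$ become trivial.
So the image of $c_e$ is that of $y_i^{-4 D_s / p_w}$, which generates the factor corresponding to $y_i$.
We apply Proposition~\ref{prop_construction} with $m_{(w, i)} = y'_i$.
The resulting curve $\eta_{(w, i)}$ is a $p_w$-commutator of weight at most $1 + |E_s|$.
Its support consists of the two factors corresponding to $y_i$ and $y'_i$.

Having done this for all $s$, we choose distinct primes $q_a$ for $a \in \bigcup_s A_s$, with $q_{(w, i)} \neq p_w$.
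For $a = (w, i) \in A_s$, Lemma~\ref{lem_companion} gives a companion $J_a$ such that
\begin{equation} \label{eq_labels2}
\begin{gathered}
\dim H_1(\Sigma_{p_w}(J_a); \F_{q_a}) > 17 \cdot 2^s p_w, \\
\Delta_{J_a}(t) \equiv 1 \pmod{q_b} \quad \text{for all $b \neq a$ in $A_0 \cup \dots \cup A_{s+2}$}.
\end{gathered}
\end{equation}
For $\xi \in Q_s$ we write
\[ B_s[\xi] = B_s \bigl( \{ (w, i) \in A_s \mid i \leq \xi_w \} \bigr). \]
In particular, $B_s[0] = B_s$.
If $e = \{ \xi, \xi' \} \in E_s$, then by \eqref{eq_erase} the crossing change in $N_e$ turns $B_s[\xi]$ and $B_s[\xi']$ into the same knot.
It follows that for all $\xi$, $\xi' \in Q_s$
\begin{equation} \label{eq_cube}
d(B_s[\xi], B_s[\xi']) \leq 2 \| \xi - \xi' \|_\infty.
\end{equation}

We next define the knots $K_v$.
Let $\xi^s \colon \Omega \to Q_s$ be the $1$-Lipschitz map given by
\[ \xi^s(v)_w = \max \{ 0, 2^s - \delta(v, w) \}. \]
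We say that $s$ is \textit{active} at $v$ if $\xi^s(v) \neq 0$.
In that case
\begin{equation} \label{eq_active}
2^s < \| v \| < 5 \cdot 2^s,
\end{equation}
so at most three values of $s$ are active at $v$.

List the twist knot summands of $B_0$, $B_1$, $B_2$, \dots\ in this order, and form the connected sum of the first $4 \| v \|$ of them.
The knot $B_0 \sharp \dots \sharp B_s$ has $2^{s+2} - 2$ summands.
So by \eqref{eq_active} our sum contains all of $B_s$ whenever $s$ is active at $v$.
We obtain $K_v$ by replacing $B_s$ with $B_s[\xi^s(v)]$ for each active $s$.
Thus $K_v$ is an infection of a base with $4 \| v \|$ summands.
Since connected sums of knots give free products of the groups $F$, the curves keep their weights and supports.

From now on let $v \neq w$ and $\| v \| \leq \| w \|$.

To prove the upper bound, we start from $K_v$ and tie in the missing twist knots.
This takes $4 (\| w \| - \| v \|) \leq 4 \delta(v, w)$ crossing changes.
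Then we change $B_s[\xi^s(v)]$ into $B_s[\xi^s(w)]$ for each of the at most six values of $s$ which are active at $v$ or $w$.
By \eqref{eq_cube} this takes at most $12 \delta(v, w)$ further changes.
Hence $d(K_v, K_w) \leq 16 \delta(v, w)$.

The middle inequality is \eqref{eq_montesinos}.

For the lower bound, note that $\delta(v, w) \leq 2 \| w \|$.
Every $D_s$ is divisible by $3$, and infection does not change first homology.
So $\dim H_1(\Sigma(K_v); \F_3) = 4 \| v \|$.
If $\| v \| \leq \| w \| / 2$, then \eqref{eq_wendt} gives
\[ \dD(\Sigma(K_v), \Sigma(K_w)) \geq 4 (\| w \| - \| v \|) \geq 2 \| w \| \geq \delta(v, w). \]

Suppose that $\| v \| > \| w \| / 2$.
Let $w \in \Omega_s$, so that $2^s < \| v \| < 2^{s+2}$.
We set $l = \min \{ \delta(v, w), 2^s \}$.
Since $\delta(v, w) \leq 2 \| w \| < 8 \cdot 2^s$, we have $l \geq \delta(v, w) / 8$.
Now $\xi^s(w)_w = 2^s$ and $\xi^s(v)_w = 2^s - l$.
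Thus the $l$ indices in
\[ U = \{ (w, i) \mid 2^s - l < i \leq 2^s \} \]
occur in $K_w$ and not in $K_v$.
Their curves are $p_w$-commutators with disjoint supports.

If $s'$ is active at $v$, then $2^s < \| v \| < 5 \cdot 2^{s'}$, and so $s \leq s' + 2$.
By \eqref{eq_labels2} every companion of $K_v$ therefore has Alexander polynomial congruent to $1$ modulo $q_a$ for all $a \in U$.
We also have $(l - 1) + 4 \| v \| < 17 \cdot 2^s$.
Hence $U$ is $(p_w, l - 1)$-unmatched in $K_v$.
Finally,
\[ \beta(U) \geq l - \frac{2^s (1 + |E_s|)}{p_w} > l - 1. \]
By Proposition~\ref{prop_bound} (1) we obtain $\dD(\Sigma(K_v), \Sigma(K_w)) \geq l \geq \delta(v, w) / 8$.
\end{proof}

%%%%%%% Section 5 %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications and examples} \label{sec_app}

\subsection{Finite metric spaces}

\begin{proof}[Proof of Corollary~\ref{cor_finite}]
The function $\delta' = 2 \lceil \delta / 2 \rceil$ is a metric on $\Omega$.
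Join each pair of distinct points $v$, $w \in \Omega$ by a new path with $\delta'(v, w)$ edges.
By the triangle inequality the resulting graph contains $(\Omega, \delta')$ isometrically.
All the paths have even length, so the graph is bipartite and we may take $\Omega \subset \Gamma_1$.
Now apply Theorem~\ref{thm_finite2}.
\end{proof}

In the same way we obtain an exact statement for some spaces with odd distances.

\begin{cor}
Let $(\Omega, \delta)$ be a finite metric space with integer distances in which every triangle has even perimeter.
Then $\Omega$ embeds isometrically in $\G$.
\end{cor}

\begin{proof}
Join each pair of distinct points by a path with $\delta(v, w)$ edges, and fix $o \in \Omega$.
Since $\delta(v, w) \equiv \delta(o, v) + \delta(o, w) \pmod 2$, the parity of $\delta(o, \cdot)$ extends along the paths to a bipartition.
Now apply Theorem~\ref{thm_finite}.
\end{proof}

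\begin{exmp}
Let $\Gamma$ be the incidence graph of the Fano plane.
It has $14$ vertices and $21$ edges, and the largest distance from each vertex is $3$.
In the proof of Theorem~\ref{thm_finite2} we can take $p = 43$.
There are $42$ curves, and the base is the sum of $63$ copies of $T_{43}$.
We obtain a knot for each point and for each line of the plane.
Two points, or two lines, are at Gordian distance $2$.
A point and a line are at distance $1$ if they are incident, and at distance $3$ otherwise.
\end{exmp}

\begin{rem}
The knots in Corollary~\ref{cor_finite} have the same Levine-Tristram signatures, the same $s$- and $\tau$-invariants, and the same homology of cyclic branched covers.
So the lower bounds given by differences of these invariants all vanish on them, although their distances are arbitrary up to the stated rounding.
\end{rem}

\subsection{Large scale geometry}

A map $f$ from $(\Omega, \delta)$ to $(\Omega', \delta')$ is a \textit{coarse embedding} if there are nondecreasing functions $\phi_-$ and $\phi_+$ tending to infinity such that
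\[ \phi_-(\delta(v, w)) \leq \delta'(f(v), f(w)) \leq \phi_+(\delta(v, w)). \]
It is a \textit{quasi-isometric embedding} if both functions can be taken to be affine.

\begin{proof}[Proof of Corollary~\ref{cor_proper}]
Let $(\Omega, \delta)$ be proper, and let $\Omega'$ be a maximal subset whose distinct points have distance at least $1$.
Then $\lceil \delta \rceil$ is a metric on $\Omega'$ with integer distances and finite balls.
Sending each point of $\Omega$ to a point of $\Omega'$ at distance less than $1$ changes distances by at most $3$.
We compose this map with the one given by Theorem~\ref{thm_infinite2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_banach}]
Lafforgue~\cite{La08} constructed a sequence of finite connected graphs which do not embed in any uniformly convex Banach space with common functions $\phi_\pm$.
By Theorem~\ref{thm_infinite2} they embed in $\G$ with common functions $\phi_\pm$.
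So $\G$ has no coarse embedding in such a space.
The case of $\ell^1$ follows, since $\ell^1$ with the square root of its metric embeds isometrically in a Hilbert space.
\end{proof}

Both proofs use only Theorem~\ref{thm_infinite2}, so they also apply to the Dehn surgery graph.
Corollary~\ref{cor_banach} shows in particular that no family of real-valued knot invariants $f_1, f_2, \dots$ makes $\sum_i |f_i(K) - f_i(K')|$ comparable to $d(K, K')$, even coarsely.

%%%%%%% References %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{JLM22}

\bibitem[Ba06]{Ba06} S.~Baader,
\textit{Note on crossing changes},
Q.\ J.\ Math.\ \textbf{57} (2006), 139--142.

\bibitem[BL08]{BL08} F.~Baudier and G.~Lancien,
\textit{Embeddings of locally finite metric spaces into Banach spaces},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{136} (2008), 1029--1033.

\bibitem[BP26]{BP26} M.~Borodzik and W.~Politarczyk,
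\textit{Norm groups of orders and the algebraic unknotting number},
arXiv:2611.34200.

\bibitem[Ch10]{Ch10} J.~C.~Cha,
\textit{Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers},
J.\ Eur.\ Math.\ Soc.\ \textbf{12} (2010), 555--610.

\bibitem[FKS22]{FKS22} S.~Friedl, T.~Kitayama and M.~Suzuki,
\textit{Blanchfield pairings and Gordian distance},
arXiv preprint, August 2022.

\bibitem[GG05]{GG05} J.-M.~Gambaudo and \'E.~Ghys,
\textit{Braids and signatures},
Bull.\ Soc.\ Math.\ France \textbf{133} (2005), 541--579.

\bibitem[Gi82]{Gi82} P.~M.~Gilmer,
\textit{On the slice genus of knots},
Invent.\ Math.\ \textbf{66} (1982), 191--197.

\bibitem[HU02]{HU02} M.~Hirasawa and Y.~Uchida,
\textit{The Gordian complex of knots},
J.\ Knot Theory Ramifications \textbf{11} (2002), 363--368.

\bibitem[HW15]{HW15} N.~R.~Hoffman and G.~S.~Walsh,
\textit{The big Dehn surgery graph and the link of $S^3$},
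Proc.\ Amer.\ Math.\ Soc.\ Ser.\ B \textbf{2} (2015), 17--34.

\bibitem[IPT26]{IPT26} H.~Imori, J.~Park and M.~Taniguchi,
\textit{Unknotting number, ribbon concordance, and singular instantons},
arXiv:2607.12768.

\bibitem[JLM22]{JLM22} S.~Jabuka, B.~Liu and A.~H.~Moore,
\textit{Knot graphs and Gromov hyperbolicity},
Math.\ Z.\ \textbf{301} (2022), 811--834.

\bibitem[La08]{La08} V.~Lafforgue,
\textit{Un renforcement de la propri\'et\'e (T)},
Duke Math.\ J.\ \textbf{143} (2008), 559--602.

\bibitem[Li97]{Li97} W.~B.~R.~Lickorish,
\textit{An introduction to knot theory},
Graduate Texts in Mathematics 175, Springer, New York, 1997.

\bibitem[LM85]{LM85} C.~Livingston and P.~Melvin,
\textit{Abelian invariants of satellite knots},
Geometry and topology, Lecture Notes in Math.\ 1167, Springer, Berlin, 1985, 217--227.

\bibitem[Ma05]{Ma05} J.~March\'e,
\textit{Comportement \`a l'infini du graphe gordien des n{\oe}uds},
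C.\ R.\ Math.\ Acad.\ Sci.\ Paris \textbf{340} (2005).

\bibitem[Mo75]{Mo75} J.~M.~Montesinos,
\textit{Surgery on links and double branched covers of $S^3$},
Knots, groups, and $3$-manifolds, Ann.\ of Math.\ Studies 84, Princeton Univ.\ Press, 1975, 227--259.

\bibitem[Ro77]{Ro77} N.~S.~Romanovskii,
\textit{Free subgroups of finitely presented groups},
Algebra i Logika \textbf{16} (1977), 88--97.

\bibitem[Se35]{Se35} H.~Seifert,
\textit{\"Uber das Geschlecht von Knoten},
Math.\ Ann.\ \textbf{110} (1935), 571--592.

\bibitem[We37]{We37} H.~Wendt,
\textit{Die gordische Aufl\"osung von Knoten},
Math.\ Z.\ \textbf{42} (1937), 680--696.

\end{thebibliography}
\end{document}
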